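\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,bm,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Hs}{\bm{H}_\sigma}
\newcommand{\Vs}{\bm{V}_\sigma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Global Weak Solutions and a Sharp Activity Threshold for Active Model B+ and Active Model H}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a diffuse-interface system for active fluids that contains Active Model B+ and Active Model H. It couples the Navier--Stokes equations, driven by a capillary stress of arbitrary sign, to a Cahn--Hilliard equation with two non-variational currents of strengths $\lambda$ and $\zeta$. The order parameter is confined to $[-1,1]$ by a degenerate mobility or by a singular potential. In dimensions $d=2,3$, we construct global solutions for arbitrary data whenever a critical amplitude $H_*(\lambda,\zeta)$, defined through an ordinary differential equation, exceeds $2$. This holds at every strength of the activity if and only if $\lambda(2\lambda-d\zeta)\geqslant0$, and in particular always for Active Model H. The threshold is sharp for the a priori estimate. For $H_*>2$, all weak solutions of the degenerate problem satisfy a bound that is independent of the data. For $H_*<2$ and smooth potentials, there are stationary solutions of arbitrarily large interfacial energy. The proof combines an entropy built from radial droplets with an implicit-explicit time discretization that preserves the bounds on the order parameter.
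\end{abstract}

\section{Introduction}

Suspensions of self-propelled particles can split into a dense and a dilute phase even if the particles do not attract each other. On large scales, this process resembles the demixing of a binary fluid and is described by a conserved order parameter. Since the particles consume energy, however, neither the diffusive current nor the capillary stress has to derive from a free energy. This leads to phenomena that do not occur in passive mixtures, such as reversed Ostwald ripening, arrested coarsening and bubbly phases, see the review \cite{CN}.

Three continuum theories have become standard in this field. Active Model B \cite{AMB} adds the term $\lambda|\nabla\phi|^2$ to the chemical potential of the Cahn--Hilliard equation. Active Model B+ \cite{Nardini,TNC} also includes the current $\zeta\Delta\phi\nabla\phi$, which is of the same order in the gradient expansion and is responsible for the reversal of Ostwald ripening. Active Model H \cite{AMH,SC} couples Active Model B to a viscous fluid through a capillary stress whose coefficient may be negative.

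Let $\Omega$ be a flat torus of dimension $d\in\{2,3\}$. We consider the following system, which contains the deterministic versions of all three models:
\begin{align}
&\partial_t\bu+\bu\cdot\nabla\bu-\Div(2\nu(\phi)D\bu)+\nabla p=-\Div(\chi(\phi)\nabla\phi\otimes\nabla\phi),\label{NS}\\
&\Div\bu=0,\\
&\partial_t\phi+\bu\cdot\nabla\phi=\Div\big(m(\phi)(\nabla\mu-\zeta\Delta\phi\nabla\phi)\big),\label{CH}\\
&\mu=-\Delta\phi+W'(\phi)+\lambda|\nabla\phi|^2,
\end{align}
in $\Omega\times(0,\infty)$, with the initial conditions
\begin{equation}
\bu|_{t=0}=\bu_0,\qquad\phi|_{t=0}=\phi_0.\label{IC}
\end{equation}
Here, $\bu$ is the velocity, $D\bu$ its symmetric gradient, $p$ the pressure and $\phi$ the order parameter. The functions $\nu$, $m$, $W$ are the viscosity, the mobility and the bulk potential. The activity is measured by $\lambda,\zeta\in\mathbb R$ and by the deviation of $\chi$ from $1$. Active Model B+ corresponds to $\chi=0$, $\bu=\bm 0$, and Active Model H to $\zeta=0$.

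The physics literature mostly takes $m\equiv1$ and a quartic $W$, with no restriction on the range of $\phi$. We work instead with the two usual mechanisms that keep a volume fraction in its physical range $[-1,1]$. The first is the degenerate mobility $m(\phi)=1-\phi^2$, for which $W$ may be the quartic potential. The second is a constant mobility together with a singular potential, such as the Flory--Huggins potential
\begin{equation}
W(s)=\frac{A}{2}\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{A_c}{2}s^2,\qquad 0<A<A_c.\label{FH}
\end{equation}

The passive case $\lambda=\zeta=0$, $\chi=1$ has a well developed theory, see \cite{EG,ADG} and the references therein. The closest results for active currents concern models of surface growth. For $\zeta=0$, the principal part of \eqref{CH} is $\partial_t\phi+\Delta^2\phi=\lambda\Delta|\nabla\phi|^2$. Stein and Winkler \cite{SW} found exponential Lyapunov functionals for this equation in one dimension, and Winkler \cite{Winkler} used such a functional and a time discretization to construct global weak solutions for $d\leqslant3$. For $d=2$ and $\zeta=2\lambda$, the principal part becomes $\partial_t\phi+\Delta^2\phi=-2\zeta\det\nabla^2\phi$, for which Escudero, Gazzola and Peral \cite{EGP} proved blow-up from large data in bounded domains. A different active Cahn--Hilliard equation, whose correction grows linearly in $|\nabla\phi|$, was recently analyzed in \cite{MNS}. Concerning non-variational stresses, Chen and Wu \cite{CW} obtained global weak solutions for a Navier--Stokes--Cahn--Hilliard system with a Marangoni stress of arbitrary size and sign. In their work the Cahn--Hilliard current is passive.

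We know of no global existence theorem for large data for Active Model B+ with $\zeta\neq0$ in several dimensions, or for Active Model H with $\lambda\ne0$. We introduce a critical amplitude $H_*(\lambda,\zeta)\in(0,\infty]$, which is the infimum of the heights of radial droplets of the principal part of \eqref{CH}, and prove the following results:
\begin{itemize}
\item[(1)] if $H_*>2$, global solutions exist for arbitrary data and arbitrary $\chi$, and they obey a bound that does not depend on the data (see Theorems \ref{thmD} and \ref{thmC});
\item[(2)] $H_*$ is infinite precisely when $\lambda(2\lambda-d\zeta)\geqslant0$, and the bound in (1) fails when $H_*<2$ (see Theorem \ref{thmS}).
\end{itemize}

Smooth solutions conserve $\int_\Omega\phi\dd x$, but they do not dissipate energy. Indeed, set
\[
\mu_0=-\Delta\phi+W'(\phi),\qquad \bN(\phi)=2\lambda\nabla^2\phi\nabla\phi-\zeta\Delta\phi\nabla\phi.
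\]
A direct computation gives
\begin{align*}
&\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12|\bu|^2+\frac12|\nabla\phi|^2+W(\phi)\Big)\dd x+\int_\Omega\big(2\nu|D\bu|^2+m|\nabla\mu_0|^2\big)\dd x\\
&\qquad=\int_\Omega(\chi-1)(\nabla\phi\otimes\nabla\phi):\nabla\bu\dd x-\int_\Omega m\,\bN(\phi)\cdot\nabla\mu_0\dd x.
\end{align*}
For the first term on the right, we adopt the key idea of \cite{CW}. One does not look for a cancellation, but treats the stress as a square integrable forcing, by means of the bound $|\phi|\leqslant1$ and the inequality
\begin{equation}
\|\nabla\phi\|_{L^4(\Omega)}^2\leqslant C\|\phi\|_{L^\infty(\Omega)}\|\phi\|_{H^2(\Omega)}.\label{GNintro}
\end{equation}
As in \cite{CW}, the construction uses an implicit-explicit time discretization that keeps $\phi$ in its range.

In \cite{CW}, the $H^2$-norm in \eqref{GNintro} is controlled by the energy dissipation. This is not available here, since $\bN(\phi)$ has the same scaling as $\nabla\Delta\phi$. We obtain the $H^2$-bound from an entropy $\int_\Omega G(\phi)\dd x$, which is unaffected by the convection. Entropies of this kind and their analysis by systematic integration by parts go back to \cite{BF,DGG,JM}. The new step is the construction of an optimal one. We write the entropy production as a sum of squares that vanishes on a radial droplet, and we select the droplet by a shooting argument so that the coefficients of the squares are positive. This succeeds on every interval of length less than $H_*$. The bound $|\phi|\leqslant 1$ and \eqref{GNintro} then turn nonnegativity into coercivity.

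Some questions are not settled here. We do not decide whether solutions exist for all data when $H_*\leqslant2$, and we do not treat the unconfined model with $m\equiv1$ and quartic $W$. For constant mobility, our solutions satisfy \eqref{CH} as a variational inequality (see Remark \ref{remC}). Uniqueness is not addressed.

\smallskip
\textit{Plan of the paper.} Section \ref{secMain} contains the notation and the main results. The entropy is constructed in Section \ref{secEnt}. In Section \ref{secEx}, we prove existence and the uniform bound. Section \ref{secSharp} deals with the sharpness of the threshold.

\section{Main Results}\label{secMain}

\subsection{Notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, and $\overline f$ for the mean value of $f$. The spaces $\Hs$ and $\Vs$ consist of the divergence-free vector fields in $L^2(\Omega)$ and $H^1(\Omega)$, respectively. On the torus, $\|\nabla^2f\|=\|\Delta f\|$, and $2\|D\bv\|^2=\|\nabla\bv\|^2$ for $\bv\in\Vs$.

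If $\overline f=0$, then $\G f$ denotes the mean-free solution of $-\Delta\G f=f$, and $\|f\|_*=\|\nabla\G f\|$. Elliptic regularity gives $\|\nabla\G f\|_{L^\infty(\Omega)}\leqslant C\|f\|_{L^4(\Omega)}$. Throughout the paper,
\[
\varpi(s)=1-s^2,\qquad\kappa=\frac{2\lambda-d\zeta}{d+2},\qquad b_1=\frac{d+2}{d},\qquad b_2=\frac{2(d-1)}{d}.
\]
Note that $b_1>b_2\geqslant1$, $b_1+b_2=3$ and $b_1(\lambda-\kappa)=\lambda+\zeta$.

We now define the critical amplitude. Assume first that $\lambda>0>\kappa$, so that $\zeta>0$. For $\Phi=\Phi(r)$, write $\Delta\Phi=\Phi''+\frac{d-1}{r}\Phi'$. Given $c>0$, consider the initial value problem
\begin{equation}
(\Delta\Phi)'=(2\lambda\Phi''-\zeta\Delta\Phi)\Phi',\qquad\Phi(1)=\Phi'(1)=0,\quad\Phi''(1)=c.\label{drop}
\end{equation}
The equation states that the radial function $\Phi$ has zero principal current, $\nabla\Delta\Phi=\bN(\Phi)$. Let $(1,R_c)$ be the maximal interval on which the solution exists and $\Phi'>0$. We set
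\[
H_c=\sup_{1<r<R_c}\Phi(r)\in(0,\infty],\qquad H_*(\lambda,\zeta)=\inf_{c>0}H_c.
\]
If $\lambda<0<\kappa$, we put $H_*(\lambda,\zeta)=H_*(-\lambda,-\zeta)$. If $\lambda\kappa\geqslant0$, we put $H_*(\lambda,\zeta)=\infty$. Replacing $\Phi$ by $\Phi/\sigma$ shows that
\begin{equation}
H_*(\sigma\lambda,\sigma\zeta)=\sigma^{-1}H_*(\lambda,\zeta),\qquad\sigma>0.\label{scal}
\end{equation}

\subsection{Statement of results}

We make the following assumptions.
\begin{itemize}
\item[$\mathbf{(A0)}$] $\Omega$ is a flat torus of dimension $d\in\{2,3\}$, and $\lambda,\zeta\in\mathbb R$.
\item[$\mathbf{(A1)}$] $\nu,\chi\in C([-1,1])$ and $\nu\geqslant\underline\nu>0$.
\item[$\mathbf{(A2)}$] $W\in C([-1,1])\cap C^2(-1,1)$ and $W''\geqslant-c_W$ for some $c_W\geqslant0$. We write $F(s)=W(s)+\frac{c_W}{2}s^2$ for its convex part.
\end{itemize}
The mobility satisfies one of the following two conditions.
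\begin{itemize}
\item[$\mathbf{(D)}$] $m=\varpi$, and $mW''$ extends continuously to $[-1,1]$.
\item[$\mathbf{(C)}$] $m\equiv1$, and $W$ is extended by $+\infty$ outside $[-1,1]$.
\end{itemize}
The quartic potential and \eqref{FH} are admissible in both cases.

We look for solutions such that, for every $T>0$,
\begin{equation}
\bu\in L^\infty(0,T;\Hs)\cap L^2(0,T;\Vs),\quad\phi\in L^2(0,T;H^2(\Omega)),\quad|\phi|\leqslant1\ \text{a.e.}\label{reg}
\end{equation}
The momentum equation is required to hold in the form
\begin{align}
&\int_0^\infty\big[-(\bu,\partial_t\bv)-(\bu\otimes\bu,\nabla\bv)+(2\nu(\phi)D\bu,D\bv)\big]\dd t\notag\\
&\qquad=(\bu_0,\bv(0))+\int_0^\infty(\chi(\phi)\nabla\phi\otimes\nabla\phi,\nabla\bv)\dd t\label{weaku}
\end{align}
for all divergence-free $\bv\in C_c^\infty(\Omega\times[0,\infty))$. In case $\mathbf{(D)}$, we call $(\bu,\phi)$ a \emph{weak solution} if \eqref{reg} and \eqref{weaku} hold and
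\begin{align}
&\int_0^\infty\big[-(\phi,\partial_t\psi)-(\phi\bu,\nabla\psi)+\big(\Delta\phi,\Div(m(\phi)\nabla\psi)\big)\big]\dd t\notag\\
&\qquad+\int_0^\infty\big(m(\phi)\bN(\phi)+(mW'')(\phi)\nabla\phi,\nabla\psi\big)\dd t=(\phi_0,\psi(0))\label{weakphi}
\end{align}
for all $\psi\in C_c^\infty(\Omega\times[0,\infty))$. For $\lambda=\zeta=0$, this is the formulation of \cite{EG}.

\begin{theorem}\label{thmD}
Assume $\mathbf{(A0)}$--$\mathbf{(A2)}$, $\mathbf{(D)}$ and $H_*(\lambda,\zeta)>2$.
\begin{itemize}
\item[\rm(1)] For any $\bu_0\in\Hs$ and any measurable $\phi_0$ with $|\phi_0|\leqslant1$, problem \eqref{NS}--\eqref{IC} has a global weak solution.
\item[\rm(2)] There is a constant $C$, depending only on $\Omega$, $\lambda$, $\zeta$ and $c_W$, such that every global weak solution satisfies
\begin{equation}
\sup_{t\geqslant0}\int_t^{t+1}\big(\|\phi\|_{H^2(\Omega)}^2+\|\nabla\phi\|_{L^4(\Omega)}^4\big)\dd s\leqslant C.\label{univ}
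\end{equation}
\end{itemize}
\end{theorem}

In case $\mathbf{(C)}$, we test \eqref{CH} with $\G(\phi-\psi)$ and use the convexity of $F$, as is customary for singular potentials (cf. \cite{MZ}). Set
\[
\mathcal R(\bu,\phi;\psi)=(-\Delta\phi+\lambda|\nabla\phi|^2-c_W\phi,\phi-\psi)-\big(\phi\bu+\zeta\Delta\phi\nabla\phi,\nabla\G(\phi-\psi)\big).
\]
We call $(\bu,\phi)$ a \emph{variational solution} if \eqref{reg} and \eqref{weaku} hold, $\overline{\phi(t)}=\overline{\phi_0}$ for almost all $t$, and
\begin{align}
&\int_0^\infty\eta\Big[\int_\Omega\big(F(\phi)-F(\psi)\big)\dd x+\mathcal R(\bu,\phi;\psi)\Big]\dd t\notag\\
&\qquad\leqslant\frac12\int_0^\infty\eta'\|\phi-\psi\|_*^2\dd t+\frac12\eta(0)\|\phi_0-\psi\|_*^2\label{EVI}
\end{align}
for all nonnegative $\eta\in C_c^1([0,\infty))$ and all $\psi\in C(\Omega)$ with $\max|\psi|<1$ and $\overline\psi=\overline{\phi_0}$.

\begin{theorem}\label{thmC}
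Assume $\mathbf{(A0)}$--$\mathbf{(A2)}$, $\mathbf{(C)}$ and $H_*(\lambda,\zeta)>2$. For any $\bu_0\in\Hs$ and any measurable $\phi_0$ with $|\phi_0|\leqslant1$ and $|\overline{\phi_0}|<1$, problem \eqref{NS}--\eqref{IC} has a global variational solution such that
\begin{equation}
\int_0^T\big(\|\phi\|_{H^2(\Omega)}^2+\|\nabla\phi\|_{L^4(\Omega)}^4\big)\dd t\leqslant C(1+T),\qquad\forall\,T>0.\label{univC}
\end{equation}
The constant $C$ depends only on $\Omega$, $\lambda$, $\zeta$ and $c_W$.
\end{theorem}

The next result shows that the condition on $H_*$ cannot be improved as far as these estimates are concerned.

\begin{theorem}\label{thmS}
Assume $\mathbf{(A0)}$ and $\mathbf{(A1)}$.
\begin{itemize}
\item[\rm(1)] If $H_*(\lambda,\zeta)<2$ and $W\in C^3([-1,1])$, then there are functions $\phi_j\in W^{2,\infty}(\Omega)$ with $|\phi_j|\leqslant1$ and $\|\nabla\phi_j\|\to\infty$ such that $(\bm0,\phi_j)$ is a time-independent weak solution in case $\mathbf{(D)}$, and a time-independent variational solution in case $\mathbf{(C)}$. In particular, \eqref{univ} is false.
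\item[\rm(2)] If $\lambda(2\lambda-d\zeta)<0$, then
\[
\frac{3d}{2(d-1)|\lambda+\zeta|}\leqslant H_*(\lambda,\zeta)<\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{thmD} and \ref{thmC} apply with no smallness condition whenever $\lambda(2\lambda-d\zeta)\geqslant0$. This covers Active Model H ($\zeta=0$) for all $\lambda$ and $\chi$, all pairs with $\lambda\zeta\leqslant0$, and the sector $0<\zeta\leqslant2\lambda/d$. In these cases, the interval $[-1,1]$ can be replaced by any bounded interval after rescaling $\phi$. In every other direction of the $(\lambda,\zeta)$-plane, \eqref{scal} and Theorem \ref{thmS} give a finite positive critical activity. If $\chi=0$ and $\bu_0=\bm0$, the solutions constructed below have $\bu=\bm0$, so they solve Active Model B+.
\end{remark}

\begin{remark}\label{remC}
For the potential \eqref{FH} in case $\mathbf{(C)}$, we bound the approximations of $F'(\phi)$ in $L^1$ only. We do not exclude that they concentrate in the limit. This is the reason for the formulation \eqref{EVI}. No such issue arises in case $\mathbf{(D)}$.
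\end{remark}

\section{The Entropy Inequality}\label{secEnt}

For $a\in C^1([-1,1])$ and $\phi\in H^2(\Omega)$ with $|\phi|\leqslant1$, we define
\[
\D_a(\phi)=\int_\Omega\Big(a(\phi)|\Delta\phi|^2+a'(\phi)|\nabla\phi|^2\Delta\phi+a(\phi)\bN(\phi)\cdot\nabla\phi\Big)\dd x.
\]
If $\phi\in H^3(\Omega)$, then $\D_a(\phi)=(-\nabla\Delta\phi+\bN(\phi),a(\phi)\nabla\phi)$. Thus $\D_a$ is the principal part of the dissipation of the entropy $\int_\Omega G(\phi)\dd x$ with $G''=a/m$. This section is devoted to the following result.

\begin{proposition}\label{propEnt}
If $H_*(\lambda,\zeta)>2$, then there are a positive function $a\in C^\infty([-1,1])$ and a constant $c_a>0$ such that
\begin{equation}
\D_a(\phi)\geqslant c_a\|\Delta\phi\|^2\qquad\text{for all }\phi\in H^2(\Omega)\text{ with }|\phi|\leqslant1.\label{coer}
\end{equation}
\end{proposition}

\subsection{Preliminaries}

We need \eqref{GNintro} in a weighted form, which goes back to \cite{LV}. Recall that $\nabla f$ and $\nabla^2f$ vanish almost everywhere on each level set of a function $f\in H^2(\Omega)$.

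\begin{lemma}\label{lemGN}
If $f\in H^2(\Omega)$ and $|f|\leqslant1$, then $\big\||\nabla f|^2/\varpi(f)\big\|\leqslant3\|\Delta f\|$, where the quotient is set to zero on $\{|f|=1\}$. Consequently,
\begin{equation}
\|\nabla f\|_{L^4(\Omega)}^2\leqslant3\|f\|_{L^\infty(\Omega)}\|\Delta f\|,\qquad\forall\,f\in H^2(\Omega).\label{GN}
\end{equation}
\end{lemma}

\begin{proof}
For $g=1\pm f+\delta$ with $\delta>0$, an integration by parts gives
\[
\int_\Omega\frac{|\nabla g|^4}{g^2}\dd x=\int_\Omega\frac{|\nabla g|^2\Delta g+2\nabla^2g\nabla g\cdot\nabla g}{g}\dd x\leqslant3\Big\|\frac{|\nabla g|^2}{g}\Big\|\,\|\Delta f\|.
\]
Let $\delta\to0$ and use $2/\varpi(f)=1/(1+f)+1/(1-f)$. Inequality \eqref{GN} follows by homogeneity.
\end{proof}

We abbreviate $L=\Delta\phi$ and $Q=|\nabla\phi|^2$, and introduce the trace-free matrices
\[
\mathbb A=\frac{d}{d-1}\Big(\nabla^2\phi-\frac Ld\,\mathbb I\Big),\qquad\mathbb B=\frac{d}{d-1}\Big(\nabla\phi\otimes\nabla\phi-\frac Qd\,\mathbb I\Big).
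\]

\begin{lemma}\label{lemId}
Let $\alpha,\beta,\tau,z,\omega\in C^\infty([-1,1])$ and $a=\alpha+\beta$. Suppose that
\begin{equation}
\alpha'+b_1(\kappa a+\tau)=-2\alpha z,\qquad\beta'+b_2(\lambda a+\tau)=-2\beta\omega.\label{calib}
\end{equation}
Then, for all $\phi\in H^2(\Omega)$ with $|\phi|\leqslant1$,
\begin{equation}
\D_a(\phi)=\int_\Omega\Big[\alpha(L-zQ)^2+\frac{d-1}{d}\beta|\mathbb A-\omega\mathbb B|^2+(\tau'-\alpha z^2-\beta\omega^2)Q^2\Big]\dd x,\label{squares}
\end{equation}
where the coefficients are evaluated at $\phi$. If, moreover, $\alpha>0$, $\beta\geqslant0$ and $\tau'\geqslant\alpha z^2+\beta\omega^2$ on $[-1,1]$, then \eqref{coer} holds.
\end{lemma}

\begin{proof}
Both sides of \eqref{squares} are continuous in $H^2(\Omega)$, so we may assume that $\phi$ is smooth. Put $S=\mathbb A\nabla\phi\cdot\nabla\phi$. Then
\[
\nabla^2\phi\nabla\phi\cdot\nabla\phi=\frac1dLQ+\frac{d-1}{d}S,\qquad\bN(\phi)\cdot\nabla\phi=b_1\kappa LQ+b_2\lambda S.
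\]
Since $\Div\mathbb A=\nabla L$, we have
\begin{align*}
\Div\big(\beta(\phi)(\mathbb A-L\mathbb I)\nabla\phi\big)&=\beta\Big(\frac{d-1}{d}|\mathbb A|^2-L^2\Big)+\beta'(S-LQ),\\
\Div\big(\tau(\phi)Q\nabla\phi\big)&=\tau'Q^2+\tau(b_1LQ+b_2S).
\end{align*}
Adding the integrals of these two divergences to $\D_a(\phi)$ and using \eqref{calib}, we obtain
\[
\D_a(\phi)=\int_\Omega\Big[\alpha L^2-2\alpha zLQ+\frac{d-1}{d}\beta|\mathbb A|^2-2\beta\omega S+\tau'Q^2\Big]\dd x.
\]
This is \eqref{squares}, because $\frac{d-1}{d}\mathbb A:\mathbb B=S$ and $\frac{d-1}{d}|\mathbb B|^2=Q^2$.

Under the additional assumptions, $\D_a(\phi)\geqslant(\min\alpha)\|L-zQ\|^2$. Choose $\Psi$ with $\Psi'>0$ and $\Psi''=-z\Psi'$ on $[-1,1]$. Then $\Delta\Psi(\phi)=\Psi'(\phi)(L-zQ)$. Applying \eqref{GN} to the bounded function $\Psi(\phi)$, we find
\[
\|Q\|\leqslant C\|\nabla\Psi(\phi)\|_{L^4(\Omega)}^2\leqslant C\|\Delta\Psi(\phi)\|\leqslant C\|L-zQ\|.
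\]
Hence $\|L\|\leqslant C\|L-zQ\|$, which proves \eqref{coer}.
\end{proof}

\subsection{An auxiliary problem}\label{secAux}

In this subsection, $\lambda>0>\kappa$ and $\Phi$ solves \eqref{drop}. We write
\[
v=\Phi',\qquad X=\Delta\Phi,\qquad Y=v'-\frac vr.
\]
Then $X-Y=dv/r$ and $dv'=X+(d-1)Y$, where $d$ is the dimension. The equation becomes
\begin{equation}
X'=v(b_1\kappa X+b_2\lambda Y),\qquad(r^dY)'=r^dX',\qquad X(1)=Y(1)=c.\label{XY}
\end{equation}
We use the level $s=\Phi(r)\in(0,H_c)$ as the independent variable and denote $\frac{\mathrm d}{\mathrm ds}=\frac1v\frac{\mathrm d}{\mathrm dr}$ by a dot. By \eqref{XY}, the functions $z=X/v^2$ and $\omega=Y/v^2$ satisfy the autonomous system
\begin{align}
\dot z&=-(b_1-1)z^2+b_1\kappa z-b_2\omega(z-\lambda),\label{z}\\
\dot\omega&=-(b_2-1)\omega^2+b_2\lambda\omega-b_1z(\omega-\kappa).\label{om}
\end{align}
Both tend to $+\infty$ as $s\to0$. They depend continuously on $(s,c)$ on the open set $\{0<s<H_c\}$.

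\begin{lemma}\label{lemODE}
\begin{itemize}
\item[\rm(i)] If $z(s_0)\leqslant\lambda$, then $z<\lambda$ on $(s_0,H_c)$. If $\omega(s_0)\leqslant\kappa$, then $\omega<\kappa$ on $(s_0,H_c)$.
\item[\rm(ii)] Let $0<\varepsilon<H_*$. If $c$ is small enough, then $\omega(\varepsilon)\leqslant\kappa$.
\item[\rm(iii)] Let $\ell>0$. If $c$ is large enough, then $H_c>\ell$ and $\omega>0$ on $(0,\ell]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\Gamma=b_2\lambda-(b_2-1)\kappa>0$. At $z=\lambda$, we have $\dot z=-(b_1-1)\lambda^2+b_1\kappa\lambda<0$. At $\omega=\kappa$, we have $\dot\omega=\Gamma\kappa<0$.

(ii) Suppose that $\omega(\varepsilon)>\kappa$. By (i), $\omega>\kappa$ on $(0,\varepsilon]$. The quantity $M=r^d(Y-\kappa v^2)$ is then positive at these levels. From \eqref{XY} and $(r^dv^2)'=r^dv(b_1X+(b_2-1)Y)$, we get
\[
\dot M=\Gamma r^dY=\Gamma(M+\kappa r^dv^2),\qquad M|_{s=0}=c.
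\]
Therefore,
\begin{equation}
c>\Gamma|\kappa|\int_0^\varepsilon e^{-\Gamma s}r^dv^2\dd s.\label{csmall}
\end{equation}
On the other hand, $(\ln(v/r))'=\omega v>\kappa\Phi'$. If $\Phi(r)=s\leqslant\varepsilon$ and $1<\rho<r$, this gives $v(\rho)/\rho\leqslant e^{|\kappa|s}v(r)/r$, and hence
\[
s=\int_1^rv(\rho)\dd\rho\leqslant\frac12e^{|\kappa|s}\,rv(r).
\]
Thus $r^dv^2\geqslant4s^2e^{-2|\kappa|s}$, and \eqref{csmall} bounds $c$ from below by a positive number depending only on $\varepsilon,\lambda,\zeta,d$.

(iii) Write $\Phi(r)=\widetilde\Phi(y)$ with $y=(r-1)/\delta$ and $\delta=c^{-1/2}$. Then $\widetilde\Phi$ solves the equation in \eqref{drop} with $\Delta$ replaced by $\partial_y^2+\frac{(d-1)\delta}{1+\delta y}\partial_y$, and with data $(0,0,1)$ at $y=0$. For $\delta=0$, this equation integrates to $\widetilde\Phi''=e^{(2\lambda-\zeta)\widetilde\Phi}$. Its solution is increasing and strictly convex, and it cannot blow up while it is bounded. It therefore reaches the level $\ell+1$ at a finite value of $y$. By continuous dependence on $\delta$, the same is true of the level $\ell+\frac12$ for large $c$, and up to this level both $\widetilde\Phi''$ and $Y=c\big(\widetilde\Phi''-\frac{\delta}{1+\delta y}\widetilde\Phi'\big)$ are positive.
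\end{proof}

\subsection{Proof of Proposition \ref{propEnt}}

\textbf{Case 1. $\lambda\kappa\geqslant0$.} We take $z=\omega=0$.

If $|\lambda|\leqslant|\kappa|$, let $\alpha=e^{(\lambda+\zeta)s}$, $\beta=0$ and $\tau=-\lambda\alpha$. Then \eqref{calib} holds and $\tau'=b_1\lambda(\kappa-\lambda)\alpha\geqslant0$, so Lemma \ref{lemId} gives \eqref{coer}.

If $|\kappa|\leqslant|\lambda|$, let $\alpha=0$, $\beta=e^{-b_2(\lambda-\kappa)s}$ and $\tau=-\kappa\beta$. Again \eqref{calib} holds, and $\tau'=b_2\kappa(\lambda-\kappa)\beta\geqslant0$. Since $\frac{d-1}{d}\|\mathbb A\|^2=\|\Delta\phi\|^2$, the identity \eqref{squares} yields \eqref{coer} with $c_a=\min\beta$.

\smallskip
\textbf{Case 2. $\lambda\kappa<0$.} Replacing $(\phi,\lambda,\zeta)$ by $(-\phi,-\lambda,-\zeta)$, we may assume that $\lambda>0>\kappa$. Fix $\ell\in(2,H_*)$ and $\varepsilon\in(0,\ell-2)$. For each $c>0$, the functions $z$ and $\omega$ of Section \ref{secAux} are smooth on $[\varepsilon,\ell]$. Let $(\alpha,\beta)$ solve the linear system
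\begin{align}
\dot\alpha&=\big((b_1-2)z-b_1\kappa\big)\alpha+b_1(\omega-\kappa)\beta,\label{al}\\
\dot\beta&=b_2(z-\lambda)\alpha+\big((b_2-2)\omega-b_2\lambda\big)\beta,\label{be}
\end{align}
with $\alpha(\varepsilon)=0$ and $\beta(\varepsilon)=1$. Set $\tau=-\alpha z-\beta\omega$. With this choice, \eqref{al}--\eqref{be} is exactly \eqref{calib}. Moreover, \eqref{z}--\eqref{om} and \eqref{al}--\eqref{be} give
\[
\dot\tau=\alpha z^2+\beta\omega^2.
\]
These relations are invariant under translations of $s$. By Lemma \ref{lemId}, it therefore suffices to find $c$ such that $\alpha,\beta>0$ on $[\ell-2,\ell]$.

Let $\vartheta_c(s)$ be the continuous polar angle of $(\alpha,\beta)$, with $\vartheta_c(\varepsilon)=\pi/2$. It depends continuously on $c$ and solves a scalar equation $\dot\vartheta=g(s,\vartheta)$ with smooth $g$, where
\[
g(s,0)=b_2(z-\lambda),\qquad g(s,\pi/2)=-b_1(\omega-\kappa).
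\]
Lemma \ref{lemODE}(i) and the comparison principle have two consequences for $s_0\in[\varepsilon,\ell]$:
\begin{itemize}
\item[(a)] if $\vartheta_c(s_0)=\pi/2$ and $\omega(s_0)\leqslant\kappa$, then $\vartheta_c(\ell)\geqslant\pi/2$;
\item[(b)] if $\vartheta_c(s_0)=0$ and $z(s_0)\leqslant\lambda$, then $\vartheta_c(\ell)\leqslant0$.
\end{itemize}
For small $c$, Lemma \ref{lemODE}(ii) and (a) give $\vartheta_c(\ell)\geqslant\pi/2$. For large $c$, Lemma \ref{lemODE}(iii) gives $g(\cdot,\pi/2)<0$ on $[\varepsilon,\ell]$, so that $\vartheta_c(\ell)<\pi/2$. By the intermediate value theorem, there is $c$ with
\[
0<\vartheta_c(\ell)<\pi/2.
\]

We claim that $0<\vartheta_c<\pi/2$ on $(\varepsilon,\ell]$ for this $c$. By (a), $\omega(\varepsilon)>\kappa$, so $\vartheta_c$ enters $(0,\pi/2)$ immediately. Suppose that it leaves this interval for the first time at $s_0$. If $\vartheta_c(s_0)=\pi/2$, then $\dot\vartheta_c(s_0)\geqslant0$ and thus $\omega(s_0)\leqslant\kappa$, which contradicts (a). If $\vartheta_c(s_0)=0$, then $\dot\vartheta_c(s_0)\leqslant0$ and thus $z(s_0)\leqslant\lambda$, which contradicts (b). The claim follows, and so does Proposition \ref{propEnt}. \qed

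\section{Existence of Global Weak Solutions}\label{secEx}

In this section, we prove Theorems \ref{thmD} and \ref{thmC}. The assumption $H_*>2$ is used only through \eqref{coer}, and we fix a weight $a$ with this property. The time discretization follows the pattern of \cite{ADG,CW}, and the regularization of the mobility is that of \cite{BF}.

\subsection{The implicit-explicit time-discretization scheme}

Let $h\in(0,1)$ be the time step. Choose $\bu^0\in\Vs$ with $\|\bu^0\|\leqslant\|\bu_0\|$ and $\bu^0\to\bu_0$ in $\Hs$ as $h\to0$. Set
\begin{alignat*}{4}
&m_h=\frac{\varpi^8}{\varpi^7+h},\qquad&&W_h=W,\qquad&&\phi^0=(1-h^{1/6})\phi_0\qquad&&\text{in case }\mathbf{(D)},\\
&m_h=1,&&W_h=W+h\varpi^{-2},\qquad&&\phi^0=\phi_0&&\text{in case }\mathbf{(C)}.
\end{alignat*}
Define $G_h\geqslant0$ by $G_h''=a/m_h$ and $G_h(0)=G_h'(0)=0$.

In case $\mathbf{(D)}$, we have $1/m_h=\varpi^{-1}+h\varpi^{-8}$, and therefore
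\begin{equation}
C^{-1}h\varpi^{-6}-C\leqslant G_h\leqslant C(1+h\varpi^{-6}).\label{Gh}
\end{equation}
Moreover, $0\leqslant m-m_h\leqslant h^{1/7}$ and $|m_h'|+|m_hW''|\leqslant C$, while $m_h\to m$ in $C^1_{\mathrm{loc}}(-1,1)$. In case $\mathbf{(C)}$, the function $G_h$ is bounded and
\begin{equation}
W_h''+c_W\geqslant4h\varpi^{-4}.\label{Wh}
\end{equation}
In both cases, $|\overline{\phi^0}|<1$ and $\int_\Omega G_h(\phi^0)\dd x\leqslant C$, with $C$ independent of $h$ and $\phi_0$.

Given $(\bu^k,\phi^k)$, we look for $(\bu,\phi)=(\bu^{k+1},\phi^{k+1})$ such that
\begin{align}
&\Big(\frac{\phi-\phi^k}{h},\psi\Big)-(\phi\bu^k,\nabla\psi)+\big(m_h(\phi)[-\nabla\Delta\phi+\bN(\phi)+W_h''(\phi)\nabla\phi],\nabla\psi\big)=0,\label{dphi}\\
&\Big(\frac{\bu-\bu^k}{h},\bv\Big)+(\bu^k\cdot\nabla\bu,\bv)+(2\nu(\phi)D\bu,D\bv)=(\chi(\phi)\nabla\phi\otimes\nabla\phi,\nabla\bv),\label{du}
\end{align}
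for all $\psi\in H^1(\Omega)$ and $\bv\in\Vs$. The transporting velocity is explicit, so the two equations decouple.

\begin{proposition}\label{propStep}
Let $\bu^k\in\Vs$, $|\phi^k|\leqslant1$, $|\overline{\phi^k}|<1$ and $G_h(\phi^k)\in L^1(\Omega)$. Then \eqref{dphi}--\eqref{du} has a solution $(\bu,\phi)\in\Vs\times H^3(\Omega)$ with $\max|\phi|<1$ and $\overline\phi=\overline{\phi^k}$. It satisfies
\begin{align}
&\int_\Omega G_h(\phi)\dd x+\frac{c_ah}{2}\|\Delta\phi\|^2\leqslant\int_\Omega G_h(\phi^k)\dd x+Ch,\label{dent}\\
&\|\bu\|^2+\|\bu-\bu^k\|^2+\underline\nu h\|\nabla\bu\|^2\leqslant\|\bu^k\|^2+C'h\|\Delta\phi\|^2.\label{den}
\end{align}
Here, $C$ depends only on $\Omega,a,c_a,c_W$, and $C'$ only on $\underline\nu$ and $\max|\chi|$.
\end{proposition}

\begin{proof}
We embed \eqref{dphi} in the following family of problems. For $\sigma\in(0,1]$, consider $\phi\in H^3(\Omega)$ with $\max|\phi|<1$ and
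\begin{equation}
(m_h(\phi)\nabla\Delta\phi,\nabla\psi)=\sigma\ell_\phi(\psi),\qquad\forall\,\psi\in H^1(\Omega),\label{homot}
\end{equation}
where
\[
\ell_\phi(\psi)=\Big(\frac{\phi-\phi^k}{h},\psi\Big)+\big(m_h(\phi)[\bN(\phi)+W_h''(\phi)\nabla\phi]-\phi\bu^k,\nabla\psi\big).
\]
Taking $\psi=1$ shows that $\overline\phi=\overline{\phi^k}$.

\smallskip
\textbf{Part A. A priori estimates.} Let $G_{h,\sigma}$ be defined like $G_h$, with $a(s)$ replaced by $a(\sigma s)$. It is comparable to $G_h$, uniformly in $\sigma$. We take $\psi=G_{h,\sigma}'(\phi)$ in \eqref{homot}, so that $m_h(\phi)\nabla\psi=a(\sigma\phi)\nabla\phi$. The convective term vanishes because $\Div\bu^k=0$. Since $\bN$ is quadratic, \eqref{coer} gives
\[
\big(-\nabla\Delta\phi+\sigma\bN(\phi),a(\sigma\phi)\nabla\phi\big)=\sigma^{-2}\D_a(\sigma\phi)\geqslant c_a\|\Delta\phi\|^2.
\]
Next, $\|\nabla\phi\|^2\leqslant|\Omega|^{1/2}\|\Delta\phi\|$ implies that
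\[
\sigma c_W(\max a)\|\nabla\phi\|^2\leqslant\frac{c_a}{2}\|\Delta\phi\|^2+C\sigma.
\]
Using also the convexity of $G_{h,\sigma}$, we arrive at
\begin{align}
&\frac\sigma h\int_\Omega G_{h,\sigma}(\phi)\dd x+\frac{c_a}{2}\|\Delta\phi\|^2+\sigma(\min a)\int_\Omega(W_h''(\phi)+c_W)|\nabla\phi|^2\dd x\notag\\
&\qquad\leqslant\frac\sigma h\int_\Omega G_{h,\sigma}(\phi^k)\dd x+C\sigma.\label{entsig}
\end{align}
For $\sigma=1$, this yields \eqref{dent}.

In the rest of Part A, $K$ denotes constants that may depend on $h$, $\bu^k$ and $\phi^k$, but not on $\sigma$ or $\phi$. By \eqref{entsig} and Sobolev embedding, $\|\phi\|_{H^2(\Omega)}+\|\phi\|_{C^{1/2}(\Omega)}\leqslant K$. We claim that
\begin{equation}
\int_\Omega\varpi(\phi)^{-6}\dd x\leqslant K.\label{neg}
\end{equation}
In case $\mathbf{(D)}$, this follows from \eqref{Gh} and \eqref{entsig}. In case $\mathbf{(C)}$, let $\Theta(s)=\int_0^s\varpi^{-2}$. Then \eqref{Wh} and \eqref{entsig} give $\|\nabla\Theta(\phi)\|\leqslant K$. The function $\phi$ attains its mean value, so its H\"older bound implies that $|\Theta(\phi)|\leqslant K$ on a ball of radius $1/K$. By the Poincar\'e and Sobolev inequalities, $\|\Theta(\phi)\|_{L^6(\Omega)}\leqslant K$. Since $\varpi^{-1}\leqslant C(1+|\Theta|)$, we obtain \eqref{neg}.

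If $\varpi(\phi)$ has the minimum $\delta_0$ at $x_0$, then $\varpi(\phi(x))\leqslant\delta_0+K|x-x_0|^{1/2}$. As $|x|^{-3}$ is not locally integrable for $d\leqslant3$, estimate \eqref{neg} gives $\delta_0\geqslant1/K$. Thus $m_h(\phi)\geqslant1/K$ and $|W_h''(\phi)|\leqslant K$. Finally, we take $\psi=\Delta\phi$ in \eqref{homot} and interpolate to find
\[
\|\nabla\Delta\phi\|\leqslant K\big(1+\|\nabla^2\phi\|_{L^3(\Omega)}\|\nabla\phi\|_{L^6(\Omega)}\big)\leqslant K\big(1+\|\phi\|_{H^3(\Omega)}^{1/2}\big).
\]
Hence $\|\phi\|_{H^3(\Omega)}\leqslant K$.

\smallskip
\textbf{Part B. Solvability.} By Part A, we can choose $\delta>0$ and $K_0$ such that the set
\[
\mathcal U=\big\{\phi\in W^{2,3}(\Omega):\ \overline\phi=\overline{\phi^k},\ \max|\phi|<1-\delta,\ \|\phi\|_{W^{2,3}(\Omega)}<K_0\big\}
\]
contains the constant $\overline{\phi^k}$ and all solutions of \eqref{homot}. It is bounded and open in the affine space of functions with mean $\overline{\phi^k}$.

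For $\phi$ in the closure of $\mathcal U$, the functional $\ell_\phi$ belongs to $(H^1(\Omega))'$, vanishes on constants, and depends continuously on $\phi$. Here we use $W^{2,3}(\Omega)\hookrightarrow W^{1,6}(\Omega)\cap C(\Omega)$. By the Lax--Milgram theorem, there is a unique mean-free $\mathcal T(\phi)\in H^3(\Omega)$ such that
\[
(m_h(\phi)\nabla\Delta\mathcal T(\phi),\nabla\psi)=\ell_\phi(\psi),\qquad\forall\,\psi\in H^1(\Omega).
\]
The map $\mathcal T$ is continuous and has bounded range in $H^3(\Omega)$, which is compactly embedded in $W^{2,3}(\Omega)$. The equation $\phi=\overline{\phi^k}+\sigma\mathcal T(\phi)$ is equivalent to \eqref{homot} for $\sigma\in(0,1]$, so it has no solution on $\partial\mathcal U$ for any $\sigma\in[0,1]$. By the homotopy invariance of the Leray--Schauder degree, it has a solution for $\sigma=1$. This solves \eqref{dphi}.

Once $\phi$ is known, \eqref{du} is a coercive linear problem and has a unique solution. We test it with $\bu$. By \eqref{GN}, the stress is a square integrable forcing:
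\[
|(\chi(\phi)\nabla\phi\otimes\nabla\phi,\nabla\bu)|\leqslant3\max|\chi|\,\|\Delta\phi\|\,\|\nabla\bu\|.
\]
Young's inequality now gives \eqref{den}.
\end{proof}

\subsection{Existence of solutions to the continuous problem}

\textbf{Step 1. Uniform estimates.} Proposition \ref{propStep} defines $(\bu^k,\phi^k)$ for all $k$. On $(kh,(k+1)h]$, we set $\bu_h=\bu^{k+1}$, $\widehat\bu_h=\bu^k$ and $\phi_h=\phi^{k+1}$. Summing \eqref{dent} and \eqref{den} and using \eqref{GN}, we obtain for every $T>0$
\begin{align}
&\int_0^T\big(\|\phi_h\|_{H^2(\Omega)}^2+\|\nabla\phi_h\|_{L^4(\Omega)}^4\big)\dd t\leqslant C(1+T),\label{U1}\\
&\sup_{(0,T)}\|\bu_h\|^2+\int_0^T\Big(\|\nabla\bu_h\|^2+\frac1h\|\bu_h-\widehat\bu_h\|^2\Big)\dd t\leqslant C_T.\label{U2}
\end{align}
The constant in \eqref{U1} depends only on $\Omega,\lambda,\zeta,c_W$. The constants $C_T$ may depend on $T$, the coefficients and the data, but not on $h$.

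In case $\mathbf{(C)}$, we also need to control the potential. Let $F_h=F+h\varpi^{-2}$, and let $\psi$ be as in \eqref{EVI}. Testing \eqref{dphi} with $\G(\phi^{k+1}-\psi)$ gives
\begin{align}
&\frac{\|\phi^{k+1}-\psi\|_*^2-\|\phi^k-\psi\|_*^2}{2h}+\big(F_h'(\phi^{k+1}),\phi^{k+1}-\psi\big)\notag\\
&\qquad+\mathcal R(\bu^k,\phi^{k+1};\psi)\leqslant0,\label{dEVI}
\end{align}
where $|\mathcal R(\bu^k,\phi^{k+1};\psi)|\leqslant C(1+\|\bu^k\|+\|\Delta\phi^{k+1}\|^2)$. Since $F_h'$ is monotone and is bounded near $\overline{\phi_0}$ uniformly in $h$, we have
\[
|F_h'(s)|\leqslant C\,F_h'(s)(s-\overline{\phi_0})+C',\qquad s\in(-1,1),
\]
with constants independent of $h$. Choosing $\psi=\overline{\phi_0}$ in \eqref{dEVI} and summing over $k$, we get
\begin{equation}
\int_0^T\|F_h'(\phi_h)\|_{L^1(\Omega)}\dd t\leqslant C_T.\label{U3}
\end{equation}

\textbf{Step 2. Compactness.} In \eqref{dphi}, we write the fourth order term as $(\Delta\phi,\Div(m_h(\phi)\nabla\psi))$. In case $\mathbf{(C)}$, we also write the potential term as $-(W_h'(\phi),\Delta\psi)$. Then \eqref{U1}, \eqref{U2} and \eqref{U3} show that the difference quotients $(\phi^{k+1}-\phi^k)/h$ are bounded in $L^1(0,T;(H^4(\Omega))')$. Likewise, \eqref{du} bounds $(\bu^{k+1}-\bu^k)/h$ in $L^1(0,T;(\Vs\cap H^3(\Omega))')$.

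We apply the following result \cite[Theorem 1]{DJ}. Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact and the second continuous. If functions $f_h$, piecewise constant on uniform meshes of size $h$, are bounded in $L^2(0,T;B_0)$ and $\|f_h-f_h(\cdot-h)\|_{L^1(h,T;B_1)}\leqslant Ch$, then they are relatively compact in $L^2(0,T;B)$.

By a diagonal argument, there are a sequence $h\to0$ and a pair $(\bu,\phi)$ satisfying \eqref{reg} such that, for every $T>0$,
\begin{align*}
&\bu_h,\widehat\bu_h\to\bu\ \text{ in }L^2(0,T;\Hs),&&\bu_h\rightharpoonup\bu\ \text{ in }L^2(0,T;\Vs),\\
&\phi_h\to\phi\ \text{ in }L^2(0,T;H^1(\Omega)),&&\phi_h\rightharpoonup\phi\ \text{ in }L^2(0,T;H^2(\Omega)).
\end{align*}
We may assume that $\phi_h$ and $\nabla\phi_h$ converge almost everywhere. Estimate \eqref{U1} passes to the limit, which gives \eqref{univC}.

\smallskip
\textbf{Step 3. Passage to the limit.} We evaluate the test functions at the mesh points and sum by parts in $k$. The discrete time derivatives then converge to the corresponding terms in \eqref{weaku} and \eqref{weakphi}, including those with the initial data. The coefficients $\nu(\phi_h)$ and $\chi(\phi_h)$ converge boundedly almost everywhere, and $\nabla\phi_h\otimes\nabla\phi_h$ converges in $L^1(\Omega\times(0,T))$. This proves \eqref{weaku}.

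In case $\mathbf{(D)}$, the three vector fields
\[
m_h(\phi_h)\nabla\phi_h,\qquad m_h'(\phi_h)\nabla\phi_h,\qquad(m_hW'')(\phi_h)\nabla\phi_h
\]
are bounded by $C|\nabla\phi_h|$. On $\{|\phi|<1\}$, they converge almost everywhere to the same expressions formed with $m$ and $\phi$. On $\{|\phi|=1\}$, they tend to zero almost everywhere, because $\nabla\phi=0$ there. By Vitali's theorem, they converge in $L^2(\Omega\times(0,T))$. Every term that contains $\nabla^2\phi_h$ is therefore the product of a weakly and a strongly convergent factor, and \eqref{weakphi} follows. This proves Theorem \ref{thmD}(1).

In case $\mathbf{(C)}$, convexity gives
\[
\big(F_h'(\phi_h),\phi_h-\psi\big)\geqslant\int_\Omega\big(F(\phi_h)-F_h(\psi)\big)\dd x,
\]
and $F_h(\psi)\to F(\psi)$ uniformly. We insert this in \eqref{dEVI}, multiply by $h\eta(kh)$ and sum by parts. The fields $\nabla\G(\phi_h-\psi)$ are uniformly bounded and converge in $L^2(\Omega\times(0,T))$. Hence $\nabla\phi_h\cdot\nabla\G(\phi_h-\psi)$ converges strongly in the same space, and all terms of $\mathcal R$ pass to the limit. Since $F$ is continuous on $[-1,1]$, we obtain \eqref{EVI}. The proof of Theorem \ref{thmC} is complete. \qed

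\subsection{Proof of Theorem \ref{thmD}(2)}\label{secAll}

Let $(\bu,\phi)$ be any weak solution. By \eqref{GN}, $\phi$ belongs to
\[
\mathcal Z=L^2(0,T;H^2(\Omega))\cap L^4(0,T;W^{1,4}(\Omega)).
\]
Apart from the time derivative and the initial term, every term in \eqref{weakphi} is continuous with respect to $\psi\in\mathcal Z$.

For $\varepsilon\in(0,1)$, define $g_\varepsilon$ by $g_\varepsilon''=a/(m+\varepsilon)$ and $g_\varepsilon(0)=g_\varepsilon'(0)=0$. Put $a_\varepsilon=mg_\varepsilon''$. Let the subscript $\delta$ denote convolution in time with an even, nonnegative mollifier. Given $\eta\in C_c^\infty(0,T)$, we may take $\psi=(\eta g_\varepsilon'(\phi_\delta))_\delta$ in \eqref{weakphi}. The time derivative produces $-\int_0^T\eta'\int_\Omega g_\varepsilon(\phi_\delta)\dd x\dd t$, and $\psi\to\eta g_\varepsilon'(\phi)$ in $\mathcal Z$ as $\delta\to0$. Since $(\phi\bu,\nabla g_\varepsilon'(\phi))=0$, we obtain
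\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega g_\varepsilon(\phi)\dd x+\D_{a_\varepsilon}(\phi)\leqslant c_W(\max a)\|\nabla\phi\|^2
\]
in the sense of distributions on $(0,\infty)$. As $0\leqslant g_\varepsilon\leqslant C$ uniformly in $\varepsilon$, it follows that
\[
\int_t^{t+1}\D_{a_\varepsilon}(\phi)\dd s\leqslant C+C\int_t^{t+1}\|\Delta\phi\|\dd s,\qquad\forall\,t\geqslant0.
\]

On $(-1,1)$, we have $a_\varepsilon\to a$ and $a_\varepsilon'\to a'$ pointwise, with $|a_\varepsilon|\leqslant C$ and $|a_\varepsilon'|\leqslant C/\varpi$. All integrands vanish almost everywhere on $\{|\phi|=1\}$. By Lemma \ref{lemGN}, the function $|\Delta\phi||\nabla\phi|^2/\varpi(\phi)$ is integrable on $\Omega\times(t,t+1)$. Dominated convergence therefore allows us to replace $a_\varepsilon$ by $a$. Now \eqref{coer}, Young's inequality and \eqref{GN} give \eqref{univ}. \qed

\section{Sharpness of the Threshold}\label{secSharp}

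By the symmetry $\phi\mapsto-\phi$, we may assume in this section that $\lambda>0>\kappa$. We use the notation of Section \ref{secAux}.

\subsection{Closed droplets}

We say that $c$ is \emph{closed} if $R_c<\infty$, the solution of \eqref{drop} extends beyond $R_c$, and $v(R_c)=0>v'(R_c)$. The closed values form an open set, on which $R_c$ and $H_c$ are continuous.

\begin{lemma}\label{lemClosed}
If $H_*<2$, then there are $c_-<c_+$ such that every $c\in[c_-,c_+]$ is closed and $H_{c_-}<2<H_{c_+}$.
\end{lemma}

\begin{proof}
\textbf{Step 1. Profiles of finite height.} Let $H_c<\infty$. By \eqref{drop}, the function $P=X-\lambda v^2$ satisfies
\begin{equation}
(e^{\zeta\Phi}P)'=-\lambda\zeta e^{\zeta\Phi}v^3,\qquad P(1)=c.\label{P}
\end{equation}
Thus $v'\leqslant X\leqslant c+\lambda v^2$, which gives $c+\lambda v^2\leqslant ce^{2\lambda\Phi}$. So $v$ is bounded and $v^3$ is integrable on $(1,R_c)$. By \eqref{P}, $P$ has a finite limit at $R_c$, and $X$, $v'$ are bounded. If $R_c<\infty$, the solution therefore extends, $v(R_c)=0$, and $v'(R_c)\neq0$ by uniqueness. In this case, $c$ is closed.

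We call $c$ \emph{exceptional} if $H_c<\infty$ and $R_c=\infty$. Then $v$ is integrable and Lipschitz continuous, so $v\to0$ and $X$ has a limit at infinity. This limit is zero, since $(r^{d-1}v)'=r^{d-1}X$ and $v$ is bounded. Hence
\begin{equation}
P(r)=\lambda\zeta e^{-\zeta\Phi(r)}\int_r^\infty e^{\zeta\Phi}v^3\dd\rho>0.\label{Pinf}
\end{equation}
It follows that $X>0$ and that $r^{d-1}v$ is increasing. For $d=2$, this contradicts the integrability of $v$. Exceptional values can thus occur only for $d=3$.

\smallskip
\textbf{Step 2. Exceptional values.} Let $d=3$. In the variable $t=\ln r$, the functions $U=rv$ and $\Xi=r^2X$ satisfy
\[
U_t=\Xi-U,\qquad\Xi_t=2\Xi+U\big((2\lambda-\zeta)\Xi-4\lambda U\big),\qquad(U,\Xi)|_{t=0}=(0,c),
\]
and $\Phi=\int_0^tU$. The origin is a saddle. Its local stable manifold is a graph $\Xi=\gamma(U)$ with $\gamma(U)=O(U^2)$.

Let $c$ be exceptional. Since $r^2v$ increases, $rv(r)\leqslant4\int_r^{2r}v\dd\rho\to0$. Then \eqref{Pinf} gives $r^2P\to0$. So the orbit tends to the origin within $\{U>0\}$. Together with the segment $\{0\}\times[0,c]$, it bounds a region that is entered by the orbits starting at $(0,c')$ with $0<c'<c$. These orbits cannot leave the region, and they never return to $\{U=0\}$. Therefore,
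\begin{equation}
\text{no value below an exceptional one is closed.}\label{trap}
\end{equation}

Suppose also that $H_c<2$. Choose $U_0>0$ so small that $H_c+2U_0<2$ and $|\gamma(U)|\leqslant U/2$ for $0<U\leqslant U_0$. The orbit crosses $\{U=U_0\}$ transversally at $(U_0,\gamma(U_0))$. The associated Poincar\'e map from $\{U=0\}$ is a local diffeomorphism. Hence there are $c'$ arbitrarily close to $c$ whose orbits reach $\{U=U_0\}$ just below the graph of $\gamma$. Such an orbit stays below the graph while $U>0$. There $U_t\leqslant-U/2$, so $\Phi$ increases by at most another $2U_0$. If $c'$ is close enough to $c$, then $H_{c'}<2$. The orbit is not on the stable manifold, so $c'$ is not exceptional. By Step 1, it is closed.

\smallskip
\textbf{Step 3. Conclusion.} By Steps 1 and 2, there is a closed value $c_-$ with $H_{c_-}<2$. By \eqref{trap}, no $c>c_-$ is exceptional. The set $\{c>c_-:H_c>2\}$ is open, and it is nonempty by Lemma \ref{lemODE}(iii). Let $c_*$ be its infimum. On $[c_-,c_*]$ we have $H_c\leqslant2$, so all these values are closed. Since closedness is an open condition, we can take $c_+$ slightly larger than $c_*$ with $H_{c_+}>2$.
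\end{proof}

\subsection{Proof of Theorem \ref{thmS}}

\textbf{Step 1. Stationary solutions.} Let $H_*<2$, and extend $W$ to a function in $C^3(\mathbb R)$. For small $\delta>0$ and $c\in[c_-,c_+]$, consider
\[
(\Delta\Phi)'=\big(2\lambda\Phi''-\zeta\Delta\Phi+\delta^2W''(\Phi-1)\big)\Phi',\qquad\Phi(1)=\Phi'(1)=0,\quad\Phi''(1)=c.
\]
For $\delta=0$, the zeros of $\Phi'$ at $1$ and at $R_c$ are simple. By continuous dependence, the first zero $R>1$ of $\Phi'$ and the height $\Phi(R)$ are therefore continuous in $(\delta,c)$ for small $\delta$. Lemma \ref{lemClosed} and the intermediate value theorem yield, for each small $\delta$, a solution with
\[
\Phi(R)=2,\qquad\Phi'>0\ \text{on }(1,R),\qquad\Phi'(R)=0>\Phi''(R),\qquad R\leqslant R_0,
\]
where $R_0$ is independent of $\delta$.

Choose at least $C^{-1}\delta^{-d}$ disjoint balls $B(x_i,\delta R_0)$ in $\Omega$. Define
\[
\phi(x)=\begin{cases}-1,&|x-x_i|\leqslant\delta,\\ \Phi(|x-x_i|/\delta)-1,&\delta<|x-x_i|<\delta R,\\ 1,&\text{elsewhere}.\end{cases}
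\]
Then $\phi\in W^{2,\infty}(\Omega)$. Since $\int_1^R|\Phi'|^2\dd r\geqslant4/R_0$, each annulus contributes at least $C^{-1}\delta^{d-2}$ to $\|\nabla\phi\|^2$. Thus
\[
\|\nabla\phi\|^2\geqslant C^{-1}\delta^{-2}\to\infty\qquad\text{as }\delta\to0.
\]

We check that $(\bm0,\phi)$ is a solution. On each annulus, $\chi(\phi)\nabla\phi\otimes\nabla\phi=f(r)\bm e_r\otimes\bm e_r$ for some function $f$, and $(\bm e_r\otimes\bm e_r):\nabla\bv=\partial_r(\bv\cdot\bm e_r)$. A divergence-free field has zero flux through every sphere, so the angular integral of this expression vanishes. This gives \eqref{weaku}.

By construction, $-\nabla\Delta\phi+\bN(\phi)+W''(\phi)\nabla\phi=0$ in the annuli. In case $\mathbf{(D)}$, $m(\phi)$ vanishes on their boundaries and outside them. An integration by parts on each annulus gives \eqref{weakphi}.

In case $\mathbf{(C)}$, let $\xi=0$ in the annuli, $\xi=-\delta^{-2}\Phi''(1)<0$ on $\{\phi=-1\}$, and $\xi=-\delta^{-2}\Phi''(R)>0$ on $\{\phi=1\}$. Then $\mu^*=-\Delta\phi+\lambda|\nabla\phi|^2+W'(\phi)+\xi$ is Lipschitz continuous and $\nabla\mu^*=\zeta\Delta\phi\nabla\phi$. Testing with $\nabla\G(\phi-\psi)$, we find
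\[
\mathcal R(\bm0,\phi;\psi)+(F'(\phi)+\xi,\phi-\psi)=0.
\]
Since $\xi(\phi-\psi)\geqslant0$ and $F$ is convex, \eqref{EVI} follows. This proves part (1).

\smallskip
\textbf{Step 2. Lower bound for $H_*$.} In Lemma \ref{lemId}, take $z=\omega=0$ and
\[
\tau=-\frac{b_1\kappa+b_2\lambda}{3},\qquad\alpha=\frac12+\frac{b_2}{3}(\lambda+\zeta)s,\qquad\beta=1-\alpha.
\]
These functions satisfy \eqref{calib}. If $|\lambda+\zeta|<\frac{3d}{4(d-1)}$, then $\alpha,\beta>0$ on $[-1,1]$, so \eqref{coer} holds with $a=1$. The argument of Section \ref{secAll} then gives \eqref{univ} for all weak solutions. Applying part (1) with $W=0$, we conclude that $H_*\geqslant2$ for such parameters. The stated lower bound follows from \eqref{scal}.

\smallskip
\textbf{Step 3. Finiteness of $H_*$.} Suppose that $H_c=\infty$ for all $c>0$. Consider the open sets
\[
\mathcal C_z=\{c:\ z<\lambda\text{ at some level}\},\qquad\mathcal C_\omega=\{c:\ \omega<\kappa\text{ at some level}\}.
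\]
As long as $z\geqslant\lambda$ and $\omega\geqslant\kappa$, equation \eqref{z} gives
\[
\dot z\leqslant-\frac2dz^2+\kappa\big((b_1-b_2)z+b_2\lambda\big)\leqslant-\frac2dz^2,
\]
and thus $z\leqslant d/(2s)$. These two inequalities for $z$ and $\omega$ cannot both persist up to the level $d/\lambda$, so $\mathcal C_z\cup\mathcal C_\omega=(0,\infty)$. Moreover, large $c$ belong to $\mathcal C_z$ by Lemma \ref{lemODE}(iii) with $\ell=d/\lambda$, and small $c$ belong to $\mathcal C_\omega$ by Lemma \ref{lemODE}(i) and (ii). Since $(0,\infty)$ is connected, there is $c\in\mathcal C_z\cap\mathcal C_\omega$.

For this $c$, we have $z<\lambda$ and $\omega<\kappa$ at all large levels. While $z\geqslant0$, equation \eqref{z} gives $\dot z\leqslant b_2\kappa\lambda<0$, so $z$ becomes negative and stays negative. Then \eqref{om} gives $\dot\omega\leqslant b_2\kappa\lambda$, so that eventually $b_2\omega\leqslant b_1\kappa$. From that level on,
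\[
\dot z\leqslant-\frac2dz^2+b_1\kappa\lambda.
\]
Hence $z$ tends to $-\infty$ at a finite level, which contradicts $H_c=\infty$.

The proof of Theorem \ref{thmS} is complete. \qed

\begin{thebibliography}{99}

\bibitem{ADG}
H. Abels, D. Depner, and H. Garcke,
{\it Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities,}
J. Math. Fluid Mech., 15 (2013), 453--480.

\bibitem{BF}
F. Bernis and A. Friedman,
{\it Higher order nonlinear degenerate parabolic equations,}
J. Differential Equations, 83 (1990), 179--206.

\bibitem{CN}
M. E. Cates and C. Nardini,
{\it Active phase separation: new phenomenology from non-equilibrium physics,}
Rep. Prog. Phys., 88 (2025), 056601.

\bibitem{CW}
L.-X. Chen and H. Wu,
{\it Global weak solutions of a Navier--Stokes--Cahn--Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects,}
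Adv. Differential Equations, 31 (2026), 989--1046. arXiv:2603.07118.

\bibitem{DGG}
R. Dal Passo, H. Garcke, and G. Gr\"un,
{\it On a fourth-order degenerate parabolic equation: global entropy estimates, existence, and qualitative behavior of solutions,}
SIAM J. Math. Anal., 29 (1998), 321--342.

\bibitem{DJ}
M. Dreher and A. J\"ungel,
{\it Compact families of piecewise constant functions in $L^p(0,T;B)$,}
Nonlinear Anal., 75 (2012), 3072--3077.

\bibitem{EG}
C. M. Elliott and H. Garcke,
{\it On the Cahn--Hilliard equation with degenerate mobility,}
SIAM J. Math. Anal., 27 (1996), 404--423.

\bibitem{EGP}
C. Escudero, F. Gazzola, and I. Peral,
{\it Global existence versus blow-up results for a fourth order parabolic PDE involving the Hessian,}
J. Math. Pures Appl. (9), 103 (2015), 924--957.

\bibitem{JM}
A. J\"ungel and D. Matthes,
{\it An algorithmic construction of entropies in higher-order nonlinear PDEs,}
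Nonlinearity, 19 (2006), 633--659.

\bibitem{LV}
P.-L. Lions and C. Villani,
{\it R\'egularit\'e optimale de racines carr\'ees,}
C. R. Acad. Sci. Paris S\'er. I Math., 321 (1995), 1537--1541.

\bibitem{MZ}
A. Miranville and S. Zelik,
{\it The Cahn--Hilliard equation with singular potentials and dynamic boundary conditions,}
Discrete Contin. Dyn. Syst., 28 (2010), 275--310.

\bibitem{MNS}
D. Mitrovic, A. Novak, and A. Sukurica,
{\it Well-posedness and a sign-graph limit for an active Cahn--Hilliard equation on Riemannian manifolds,}
preprint, 2026. arXiv:2609.07669.

\bibitem{Nardini}
C. Nardini, \'E. Fodor, E. Tjhung, F. van Wijland, J. Tailleur, and M. E. Cates,
{\it Entropy production in field theories without time-reversal symmetry: quantifying the non-equilibrium character of active matter,}
Phys. Rev. X, 7 (2017), 021007.

\bibitem{SC}
R. Singh and M. E. Cates,
{\it Hydrodynamically interrupted droplet growth in scalar active matter,}
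Phys. Rev. Lett., 123 (2019), 148005.

\bibitem{SW}
O. Stein and M. Winkler,
{\it Amorphous molecular beam epitaxy: global solutions and absorbing sets,}
European J. Appl. Math., 16 (2005), 767--798.

\bibitem{AMH}
A. Tiribocchi, R. Wittkowski, D. Marenduzzo, and M. E. Cates,
{\it Active Model H: scalar active matter in a momentum-conserving fluid,}
Phys. Rev. Lett., 115 (2015), 188302.

\bibitem{TNC}
E. Tjhung, C. Nardini, and M. E. Cates,
{\it Cluster phases and bubbly phase separation in active fluids: reversal of the Ostwald process,}
Phys. Rev. X, 8 (2018), 031080.

\bibitem{Winkler}
M. Winkler,
{\it Global solutions in higher dimensions to a fourth-order parabolic equation modeling epitaxial thin-film growth,}
Z. Angew. Math. Phys., 62 (2011), 575--608.

\bibitem{AMB}
R. Wittkowski, A. Tiribocchi, J. Stenhammar, R. J. Allen, D. Marenduzzo, and M. E. Cates,
{\it Scalar $\varphi^4$ field theory for active-particle phase separation,}
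Nat. Commun., 5 (2014), 4351.

\end{thebibliography}
\end{document}
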